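# Delayed choice between localisation and spreading in the full Grover walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the delayed-choice quantum walk of Jeong *et al.*, the coin state of a photon is selected after the photon has been detected. That scheme reaches a single, non-localised initial state of the Grover walk, and the choice cannot affect how far the walker travels. Here we show theoretically that the same optical stages, shared between the two photons, give a delayed choice among all initial coin states of the two-dimensional Grover walk. The success probability is at least 1/2 for any number of steps. One half-wave plate, set after the first detection, tunes the localised fraction deterministically from 0 to 73%. With one stage moved, the arrival times violate a Bell inequality by a margin that does not decay with the length of the walk. We also reproduce every such Grover distribution exactly with one walker and a single-qubit coin. Finally, we prove that no collection of independent qubit walks shares a dispersive band with the Grover walk on a cubic lattice of dimension three or more.

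---

Wheeler's delayed-choice experiment [1] asks whether the behaviour of a photon in an interferometer is settled before the measurement is chosen. Jeong *et al.* [2] brought this question to a two-dimensional quantum walk. Bob's photon walks through a fibre loop, with its polarisation as the coin, and is detected. Alice then measures an entangled partner, and her result determines which interference pattern the event belongs to. Here we extend her choice to the question of whether the walker is trapped at all.

The natural setting is the Grover walk, which has a four-dimensional coin and underlies quantum search on a lattice [3]. For all initial coin states but one, a finite fraction of the probability stays near the origin for ever [4,5]. Di Franco *et al.* [6] showed that the exceptional, non-localised distribution is also produced by the *alternate walk*, in which a single-qubit coin drives moves along $X$ and $Y$ in turn. This is the case realised in Ref. [2]. Four-dimensional coins have since been implemented in optical loops [7]. Time-dependent qubit coins are also known to give localisation, through a change of coin at half time on the line [8], and a localisation-like effect in two dimensions [9]. To our knowledge, no walk with site-independent qubit coins has been shown to reproduce the localised Grover distributions.

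The arrangement of Ref. [2] has two limits that better optics cannot remove. First, for any sequence of site-independent unitary qubit coins and conditional shifts, in any dimension,

$$P(\mathbf r|\phi)+P(-\mathbf r|\phi)\quad\text{is independent of the initial coin state }\phi \tag{1}$$

(see Methods). Alice can therefore tilt the pattern, but cannot change the distribution of the distance from the origin. Second, Bob makes one fixed measurement. The source could draw his site in advance and send Alice the corresponding conditional state, with identical statistics. Classical models of Wheeler's original experiment are discussed in Ref. [10].

In this paper we remove both limits. Our algebraic starting point is due to Kollár, Kiss and Jex [11]. They wrote a family of trapping coins, including Grover's, as a swap followed by two single-qubit gates, up to a diagonal change of basis, and noted that the dispersive bands match those of an alternate walk. We assign the two factors to separate photons and use energy-time entanglement to make them share one momentum. The mechanism is that of Franson's nonlocal dispersion cancellation [12]. Related confinement and enhanced spreading have been observed in one-dimensional frequency walks of photon pairs [13]. All our results are analytical.

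Consider a pair of photons in the state

$$\sum_{\mathbf s\in\mathbb Z^2}h(\mathbf s)\,|\mathbf s\rangle_B|\mathbf s\rangle_A\otimes|\Phi^+\rangle,\qquad |\Phi^+\rangle=\frac{|HH\rangle+|VV\rangle}{\sqrt2}. \tag{2}$$

Lattice sites are time bins, and $h$ is the normalised envelope of a long coherent pump pulse. A *stage* consists of a Hadamard plate and a polarisation-dependent shift, exactly as in Ref. [2]. Bob's photon crosses $n$ stages in the order $X,Y,X,\dots$ and is detected at $\mathbf r_B$.

Only then does Alice choose a normalised Grover coin state $\psi=(\psi_0,\psi_1,\psi_2,\psi_3)$. She forms the matrix

$$M=\begin{pmatrix}\psi_0&-\psi_2\\-\psi_1&-\psi_3\end{pmatrix} \tag{3}$$

and applies $M^T/\|M\|$ to the polarisation of her stored photon, where $\|M\|$ is the largest singular value. This takes wave plates and at most one partial polariser. Her photon then crosses $n$ stages in the order $Y,X,Y,\dots$, with the long and short arms interchanged, and is detected at $\mathbf r_A$.

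Let $P_n^\psi$ be the distribution of the Grover walk after $n$ steps from the origin. Our main result is the following.

*For every $\psi$ and $n$, Alice's photon is transmitted with probability*

$$p_\psi=\frac1{2\|M\|^2}\ge\frac12, \tag{4}$$

*and the resulting distribution $P$ of $\mathbf r=\mathbf r_B-\mathbf r_A$ satisfies*

$$\frac12\sum_{\mathbf r}\big|P(\mathbf r)-P_n^\psi(\mathbf r)\big|\le\delta_n\equiv\Big\lceil\frac n2\Big\rceil\sum_{j=1,2}\big\|h(\cdot+\mathbf e_j)-h\big\|_2 . \tag{5}$$

The error vanishes in the limit of a long pump pulse. No entangling gate is applied during the walk. The probability (4) is the largest with which Alice can prepare the required polarisation state from $|\Phi^+\rangle$.

The choice is deterministic whenever $\sqrt2M$ is unitary. An important example is

$$\psi_\theta=\tfrac12\cos\theta\,(1,-1,-1,1)+\tfrac12\sin\theta\,(1,1,1,1), \tag{6}$$

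for which Alice's element is a half-wave plate at angle $\pi/8-\theta/2$. The trapped fraction is

$$\sum_{\mathbf r}\lim_{t\to\infty}P_{2t}^{\psi_\theta}(\mathbf r)=\Big(2-\frac4\pi\Big)\sin^2\theta . \tag{7}$$

With her plate at $+22.5^\circ$, Alice obtains the non-localised pattern of Ref. [2]. At $-22.5^\circ$, about 73% of the probability is trapped. No events are discarded in either case. Half of the stages act after her choice, and the pattern appears in the difference of the two records. Some use of Alice's record is unavoidable, since otherwise she could signal to Bob.

The price is a coherent pump and interferometric stability: the delay phases must be matched between the two sides and locked to the pump. Let the arms of the $X$ and $Y$ stages differ by $2\tau_1$ and $2\tau_2$. For a half-sine pump amplitude of duration $T$, Eq. (5) holds with $\delta_n=\lceil n/2\rceil\pi(\tau_1+\tau_2)/T$. The delay differences of Ref. [2] are 20.6 ns and 4.1 ns, so $T=10\ \mu$s gives $\delta_4<0.008$. Alice then needs a little over 2 km of storage fibre. All probabilities quoted here exclude the ordinary loss of the components.

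If the choice need not be delayed, one photon suffices.

*Send an unpolarised photon through $n$ steps, that is $2n$ stages, of the alternate walk. After the $n$th stage apply $F/\|F\|$ at every site, where*

$$F=\sqrt2\,MH\quad(n\text{ even}),\qquad F=\sqrt2\,M^TH\quad(n\text{ odd}), \tag{8}$$

*and $H$ is the Hadamard matrix. The photon is transmitted with probability $p_\psi$, and its distribution is then exactly $P_n^\psi$.*

The initial state of the four-dimensional coin has become a gate at the midpoint of the walk. For the non-localised state, $F$ is the identity and we recover the correspondence of Ref. [6]. For all other states, Eq. (8) identifies Grover localisation with a half-time echo of the kind found by Machida [8].

We now turn to whether the detected sites can be predetermined. Earlier work studied the nonlocality of the coins of two independent walkers, which degrades as they walk [14]. We use only their positions. Take $n$ even and move Alice's first stage to the end of her sequence. Convert $|\Phi^+\rangle$ to the singlet, and let Alice and Bob rotate their polarisations by $e^{i\alpha\sigma_y}$ and $e^{i\beta\sigma_y}$ before the walks.

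Let $Q(\alpha,\beta)$ be the probability that $\mathbf r_A\neq\mathbf r_B$. Because equality is transitive, every local model obeys the quadrilateral Bell inequality [15]

$$\mathcal B\equiv Q(\alpha,\beta')-Q(\alpha,\beta)-Q(\alpha',\beta)-Q(\alpha',\beta')\le0 . \tag{9}$$

*For $(\alpha,\beta,\alpha',\beta')=(0,\frac\pi8,\frac\pi4,\frac{3\pi}8)$ and every even $n\ge2$, the walks give*

$$\mathcal B>0.32-4\delta_n . \tag{10}$$

No polarisation analysis is needed. As usual, a conclusive test requires spacelike separation and efficient detection.

Ref. [2] notes that the alternate walk keeps its single-qubit coin in any dimension $d$, and the dispersion of such walks was studied in Ref. [16]. One may ask whether some qubit walk, or several together, can also reproduce the $2d$-state Grover walk on $\mathbb Z^d$. Call any $2\times2$ unitary $W(\mathbf k)$ with trigonometric polynomial entries a *qubit walk*. This includes every finite sequence of wave plates and lattice shifts. For $d\ge3$ there are two standard Grover walks, whose shifts preserve the direction label (moving) or reverse it (flip-flop) [3].

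*Let $d\ge3$, let $U(\mathbf k)$ be either Grover walk, and let $W_1,\dots,W_m$ be any qubit walks. For every $\ell\ge1$ and almost every $\mathbf k$, no eigenvalue $\lambda\ne\pm1$ of $U(\mathbf k)$ satisfies*

$$\lambda^\ell\in\operatorname{spec}\big[W_1(\mathbf k)\otimes\cdots\otimes W_m(\mathbf k)\big]. \tag{11}$$

Distinct exponentials in $t$ are linearly independent. The amplitudes of a spreading Grover state after $\ell t$ steps therefore cannot be fixed linear functions of $(W_1\otimes\cdots\otimes W_m)^t$. This excludes both constructions above, with any fixed number of photons or inserted gates. The statement concerns amplitudes. It does not address site-dependent optics, or an agreement of probabilities with no underlying linear relation.

In conclusion, single-qubit coins suffice for the whole two-dimensional Grover walk, and its initial coin state can be chosen after one of the two photons has been detected. Replacing the Hadamard plates by general coins extends the two-photon scheme to the strongly trapping walks of Ref. [11]. On cubic lattices the correspondence ends at two dimensions. Other three-dimensional lattices remain open.

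## Methods

**Notation.** We use $\hat\psi(\mathbf k)=\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}\psi(\mathbf r)$ and write $K_{\mathbf r}$ for the Fourier coefficients of $K(\mathbf k)$. Brackets $\langle\cdot\rangle$ denote the average over $\mathbf k$, and $c_j=\cos k_j$, $s_j=\sin k_j$. With $D_j=e^{ik_j\sigma_z}$, the $X$ and $Y$ stages are $A=D_1H$ and $B=D_2H$. One step of the alternate walk is

$$W=BA=e^{ik_2\sigma_z}e^{ik_1\sigma_x}=e^{i\omega\,\mathbf a\cdot\boldsymbol\sigma},\qquad \cos\omega=c_1c_2,\qquad \mathbf a=\frac{(s_1c_2,\,-s_1s_2,\,c_1s_2)}{\sin\omega}. \tag{12}$$

The products of $n$ stages are $V_n=\cdots ABA$ and $V_n'=\cdots BAB$.

**Limit of the one-sided scheme.** Up to a constant phase, any product $K(\mathbf k)$ of unitary coins and shifts $D_j$ lies in $SU(2)$. Hence $\overline{K(\mathbf k)}=\sigma_yK(\mathbf k)\sigma_y$, so $\overline{K_{-\mathbf r}}=\sigma_yK_{\mathbf r}\sigma_y$. The operators $E_{\mathbf r}=K_{\mathbf r}^\dagger K_{\mathbf r}$ then satisfy

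$$E_{-\mathbf r}=\sigma_yE_{\mathbf r}^T\sigma_y=(\operatorname{Tr}E_{\mathbf r})I-E_{\mathbf r}.$$

Since $P(\mathbf r|\phi)=\langle\phi|E_{\mathbf r}|\phi\rangle$, Eq. (1) follows.

**Grover walk.** As in Ref. [2], the coin acts as $\psi_i\mapsto\frac12\sum_j\psi_j-\psi_i$. The four components then move by $(-1,-1)$, $(-1,1)$, $(1,-1)$ and $(1,1)$. In terms of Eq. (3), direct multiplication shows that the coin is $M\mapsto-HM^TH$ and the shift is $M\mapsto D_2MD_1$. One step is thus

$$M\mapsto-BM^TA^T,$$

which is the factorisation of Ref. [11] in matrix form. Define

$$K(\mathbf k)=V_n\,M\,V_n'^{\,T}. \tag{13}$$

By induction, the state after $n$ steps is $K$ for even $n$ and $-K^T$ for odd $n$. In both cases $P_n^\psi(\mathbf r)=\operatorname{Tr}K_{\mathbf r}^\dagger K_{\mathbf r}$.

**Two-photon walk.** Represent a two-photon polarisation state by a matrix whose row index belongs to Bob. Local operators act as $M\mapsto O_BMO_A^T$, and $|\Phi^+\rangle$ is $I/\sqrt2$. Alice's element turns this into $M/(\sqrt2\|M\|)$. This gives Eq. (4), because $\|M\|^2\le\operatorname{Tr}M^\dagger M=1$. Conversely, any operation of hers that yields $M$ with probability $p$ must leave Bob's average state unchanged. Thus $pMM^\dagger\le I/2$, and $p\le p_\psi$.

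Interchanging Alice's arms reverses her shifts, so the final normalised amplitude is

$$\hat h(\mathbf k_A+\mathbf k_B)\,V_n(\mathbf k_B)\,M\,V_n'(-\mathbf k_A)^T .$$

Put $\mathbf k=\mathbf k_B$ and $\mathbf q=\mathbf k_A+\mathbf k_B$. These are conjugate to $\mathbf r$ and $\mathbf r_A$, respectively. Summing over $\mathbf r_A$ with Parseval's identity gives

$$P(\mathbf r)=\int\frac{d^2q}{(2\pi)^2}\,|\hat h(\mathbf q)|^2\,P_{\mathbf q}(\mathbf r),$$

where $P_{\mathbf q}$ is the position distribution of the unit vector $V_n(\mathbf k)MV_n'(\mathbf k-\mathbf q)^T$. By Eq. (13), $P_{\mathbf 0}=P_n^\psi$.

The total variation distance between $P_{\mathbf q}$ and $P_{\mathbf 0}$ is at most the norm distance between the two vectors. Changing Alice's stages one at a time bounds this by $\lceil n/2\rceil\sum_j|e^{iq_j}-1|$. By the Cauchy–Schwarz inequality, the mean of $|e^{iq_j}-1|$ with weight $|\hat h|^2$ is at most $\|h(\cdot+\mathbf e_j)-h\|_2$. This proves Eq. (5). The estimate does not depend on the order of the stages.

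On a physical time axis, $\mathbf r=(x,y)$ is encoded in the time difference $x\tau_1+y\tau_2$. We assume that the pair correlation time is short enough for these peaks to be disjoint. Fourier transforming in Alice's time gives the same calculation with $q_j=\nu\tau_j$, where $\nu$ is the pump detuning. For $h(u)\propto\sin(\pi u/T)$ on $[0,T]$, we have $\|h(\cdot+\tau_j)-h\|_2\le\tau_j\|h'\|_2=\pi\tau_j/T$.

**Single-photon walk.** We have $(AB)^T=HWH$ and $A^T=HAH$. Equation (13) therefore gives

$$\sqrt2\,KH=W^tFW^t\quad(n=2t),\qquad \sqrt2\,K^TH=W^tB\,F\,AW^t\quad(n=2t+1). \tag{14}$$

Each right-hand side is the $n$-step alternate walk with $F$ at its midpoint. For input polarisation $I/2$, the probability of arriving at $\mathbf r$ is $\operatorname{Tr}K_{\mathbf r}^\dagger K_{\mathbf r}/\|F\|^2=p_\psi P_n^\psi(\mathbf r)$.

**Trapped fraction.** Equation (7) also follows from the known limit theorems [4,5], but Eq. (14) gives it directly. The average of $1-a_z^2=s_1^2/(1-c_1^2c_2^2)$ over $k_2$ is $|s_1|$. By symmetry,

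$$\langle a_x^2\rangle=\langle a_z^2\rangle=1-\frac2\pi,\qquad \langle a_y^2\rangle=\frac4\pi-1 . \tag{15}$$

For $\psi_\theta$ we have $F=e^{i\theta\sigma_y}$. The operator $\sigma_\perp=\sigma_y-a_y\,\mathbf a\cdot\boldsymbol\sigma$ anticommutes with $\mathbf a\cdot\boldsymbol\sigma$, so

$$W^tFW^t=i\sin\theta\,\sigma_\perp+(\cos\theta+i\sin\theta\,a_y\,\mathbf a\cdot\boldsymbol\sigma)\,W^{2t}.$$

Since $\nabla\omega\ne0$ almost everywhere, each Fourier coefficient of the second term tends to zero by the Riemann–Lebesgue lemma. The first term is stationary and has weight $\sin^2\theta\,(1-\langle a_y^2\rangle)$, which is Eq. (7).

**Bell inequality.** Let $n=2t$ and $\theta=\beta-\alpha$. The polarisation matrix is $M=e^{i\theta\sigma_y}i\sigma_y/\sqrt2$, and both parties now use the order $V_n=W^t$. Since $\sigma_yW^T=W^{-1}\sigma_y$, the amplitude at $\mathbf q=0$ is

$$(\cos\theta+i\sin\theta\;\mathbf u\cdot\boldsymbol\sigma)\,i\sigma_y/\sqrt2,\qquad \mathbf u\cdot\boldsymbol\sigma=W^t\sigma_yW^{-t}.$$

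Hence $Q=(1-|\langle\mathbf u\rangle|^2)\sin^2\theta$. The rotation formula gives

$$\mathbf u=a_y\mathbf a+\cos(n\omega)\,(\mathbf e_y-a_y\mathbf a)+\sin(n\omega)\,(a_z,0,-a_x).$$

The component $u_x$ is odd in $k_2$ and $u_z$ is odd in $k_1$, so both average to zero. By Eq. (15) and the symmetry $k_1\leftrightarrow k_2$,

$$\langle u_y\rangle=\frac4\pi-1+2\langle a_x^2\cos n\omega\rangle .$$

Now $a_x=\partial\omega/\partial k_1$. For fixed $k_2$ with $s_2\ne0$, it is a monotone function of $s_1$ with extreme values $\pm c_2$. Its total variation over one period of $k_1$ is therefore $4|c_2|$. Integrating by parts,

$$|\langle a_x^2\cos n\omega\rangle|=\frac1n\Big|\Big\langle\frac{\partial a_x}{\partial k_1}\sin n\omega\Big\rangle\Big|\le\frac{4\langle|c_2|\rangle}{2\pi n}=\frac4{\pi^2n}.$$

For $n\ge4$ this gives $|\langle\mathbf u\rangle|\le4/\pi-1+2/\pi^2<0.476$. For $n=2$, $u_y=\cos2k_1\cos2k_2$ has zero average. Finally,

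$$\mathcal B=(1-|\langle\mathbf u\rangle|^2)\Big(\sin^2\frac{3\pi}8-3\sin^2\frac\pi8\Big)=(1-|\langle\mathbf u\rangle|^2)(\sqrt2-1)>0.32 .$$

A finite pump changes each of the four probabilities by at most $\delta_n$, which proves Eq. (10).

**Higher dimensions: algebraic reduction.** Put $z_j=e^{ik_j}$ and $\mathbb F=\mathbb C(z_1,\dots,z_d)$. Call an element of $\mathbb F$ *real* if it takes real values for real $\mathbf k$.

Suppose that Eq. (11) holds on a set of positive measure. The corresponding resultant is a Laurent polynomial, so it vanishes identically. In an algebraic closure of $\mathbb F$ we then have $\lambda^\ell=\prod_j\nu_j$, where $\lambda$ is a dispersive eigenvalue of $U$ and $\nu_j$ is an eigenvalue of $W_j$.

The matrix $W_j^2/\det W_j$ is $SU(2)$-valued, so it equals $b_{j0}+i\mathbf b_j\cdot\boldsymbol\sigma$ with real coefficients in $\mathbb F$. Therefore

$$\lambda^{2\ell}=\prod_j\eta_j\det W_j,\qquad \eta_j^{\pm1}=b_{j0}\pm\sqrt{-\mathbf b_j\cdot\mathbf b_j}. \tag{16}$$

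These square roots generate a Galois extension $\mathbb E/\mathbb F$ with abelian group $\Gamma$. We derive a contradiction for each shift.

**Moving shift.** Let $\mu=(\lambda+\lambda^{-1})/2$ and $R(\mu)=\prod_j(\mu+c_j)$. The matrix determinant lemma gives

$$\det(\lambda-U)=d^{-1}(2\lambda)^{d-1}(\lambda^2-1)R'(\mu).$$

By Eq. (16), every conjugate of $\lambda$ over $\mathbb E$ is $\zeta\lambda$ for a root of unity $\zeta$. The dispersive eigenvalues are integral over the Laurent polynomial ring, and all specialise to $-1$ at $\mathbf k=0$. Thus $\zeta=1$ and $\lambda\in\mathbb E$.

Write $R=(\mu+c_d)R_0$. Then $z_dR'$ is quadratic in $z_d$, with coprime coefficients and discriminant $[(\mu-1)R_0]'\,[(\mu+1)R_0]'$. For distinct $c_1,\dots,c_{d-1}\in(-1,1)$, each factor has simple roots by Rolle's theorem. A common root of the two would be a double root of $R_0$, so there is none. The discriminant is therefore not a square, and $R'$ is irreducible over $\mathbb F$ by Gauss's lemma.

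It follows that $\Gamma$ permutes the $d-1$ pairs $\{\lambda_i,\lambda_i^{-1}\}$ transitively. As $\Gamma$ is abelian, an element that fixes one $\lambda_i$ fixes them all.

Now take $c_1,\dots,c_{d-1}$ as above, and choose $z_d$ so that $c_d=-1-R_0(1)/R_0'(1)<-1$. Here $R'$ has a simple root at $\mu=1$ and $d-2\ge1$ simple roots in $(-1,1)$. Moreover, $R'(1)$ has a simple zero as a function of $z_d$. A small circuit of $z_d$ around this point exchanges one $\lambda_i$ with its inverse and fixes the others. This is the required contradiction.

**Flip-flop shift.** Here $\lambda=f+w$, with $f=d^{-1}\sum_jc_j$ and $w^2=f^2-1$ [3]. The leading term of $f^2-1$ at $\mathbf k=0$ is $-|\mathbf k|^2/d$, which is not a square, so $w\notin\mathbb F$. Since $\lambda^{2\ell}$ differs from its conjugate $\lambda^{-2\ell}$, it generates $\mathbb F(w)$. Hence $w\in\mathbb E$.

Each $\gamma\in\Gamma$ acts as $\gamma(\lambda)=\lambda^{\chi(\gamma)}$ and $\gamma(\eta_j)=\eta_j^{\chi_j(\gamma)}$, where $\chi$ and $\chi_j$ are $\pm1$-valued characters and $\chi$ is nontrivial. Apply the map $x\mapsto\prod_\gamma\gamma(x)^{\chi(\gamma)}$ to Eq. (16). The left side becomes $\lambda^{2\ell|\Gamma|}\ne1$. By orthogonality of characters, the right side becomes 1 unless some $\chi_j$ equals $\chi$.

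For that $j$ we have $\mathbf b_j\cdot\mathbf b_j=g^2(1-f^2)$ with $0\ne g\in\mathbb F$. As $g^2\ge0$ for real $\mathbf k$, the element $g$ is real. Dividing by $g^2$ gives

$$1-f^2=\xi_1^2+\xi_2^2+\xi_3^2,\qquad \xi_i\in\mathbb F\text{ real}. \tag{17}$$

We exclude Eq. (17) through divisor classes, in the spirit of Colliot-Thélène's work on sums of squares [17]. Let $\mathcal X$ be the hypersurface $\lambda+\lambda^{-1}=2f$ in $(\mathbb C^\times)^{d+1}$. Let $\mathcal O$ be its algebraic local ring at $o=(1,\dots,1)$. We show below that $\mathcal O$ has unique factorisation.

The antilinear involution defined by $z_j^*=z_j^{-1}$ and $\lambda^*=\lambda$ preserves $\mathcal O$, and fixes $w$ and the $\xi_i$. By Eq. (17), the element $\rho=(\xi_1+i\xi_2)/(w+i\xi_3)$ satisfies $\rho\rho^*=-1$. Write $\rho=u/v$ with $u,v$ coprime in $\mathcal O$. Then $uu^*=-vv^*$, and coprimality forces $v=\epsilon u^*$ for a unit $\epsilon$. Substituting gives $\epsilon\epsilon^*=-1$. At $o$ this reads $|\epsilon(o)|^2=-1$, which is impossible.

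**Unique factorisation.** The only singularities of $\mathcal X$ are the two points $\pm o$, so $\mathcal X$ is normal. For $d\ge4$ we use Grothendieck's theorem that a local complete intersection which is factorial in codimension at most three is factorial [18].

For $d=3$, fibre $\mathcal X$ over the line by

$$s=z_1+z_1^{-1}+z_2+z_2^{-1}=3(\lambda+\lambda^{-1})-z_3-z_3^{-1}.$$

The generic fibre is a product $C\times C'$ of smooth affine curves over $\mathbb C(s)$. Their coordinate rings are localisations of Laurent polynomial rings, so $\operatorname{Pic}C=\operatorname{Pic}C'=0$. Solving for $z_2$ and $z_3$ shows that their smooth completions have the models

$$\mathcal E:\quad y^2=[z_1^2-(s-2)z_1+1]\,[z_1^2-(s+2)z_1+1],$$

$$\mathcal E':\quad y^2=[3\lambda^2-(s-2)\lambda+3]\,[3\lambda^2-(s+2)\lambda+3].$$

Both are elliptic curves, with rational points at infinity.

At $s=8$ the first quartic has four distinct roots, while the second has one double root and two simple roots. The $j$-invariant of $\mathcal E$ is therefore finite there, and that of $\mathcal E'$ has a pole. Isogenous curves have potentially good reduction at the same places, namely those where $j$ is finite [19]. Thus $\operatorname{Hom}(\mathcal E,\mathcal E')=0$.

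The standard decomposition [20]

$$\operatorname{Pic}(\mathcal E\times\mathcal E')\cong\operatorname{Pic}\mathcal E\oplus\operatorname{Pic}\mathcal E'\oplus\operatorname{Hom}(\mathcal E,\mathcal E')$$

now shows that every divisor class on the product is a sum of pullbacks from the factors. Restricting to $C\times C'$ gives $\operatorname{Pic}(C\times C')=0$. Every divisor on $\mathcal X$ is consequently equivalent to a combination of components of fibres.

The only fibre through $o$ is $s=4$. There the quartics become $(z_1-1)^2(z_1^2-6z_1+1)$ and $3(\lambda-1)^2(3\lambda^2-2\lambda+3)$. Neither is a square, so this fibre is a product of two integral complex curves and is itself integral. It is the principal divisor of $s-4$. Hence $\mathcal O$ is normal with trivial class group, and has unique factorisation. This completes the proof.
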